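\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\Gr}{\operatorname{Gr}}

\begin{document}
\title{\textbf{Uniform Vector Bundles on Rational Homogeneous Spaces and Coxeter Elements}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Du, Fang and Gao proved that a poly-uniform bundle of small rank on a complex rational homogeneous space either splits or is unstable with respect to one of the special families of lines. We give a short proof which treats all Dynkin types at once and allows a larger rank. The case-by-case study of Chow rings is replaced by evaluating Chern classes at an eigenvector of a Coxeter element. We also obtain their splitting theorem for generalized Grassmannians.
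\end{abstract}

\section{Introduction}
By Grothendieck's theorem, the restriction of a vector bundle of rank $r$ (an $r$-bundle) to a line is described by $r$ integers, its splitting type. The bundle is called uniform when these integers are the same for all lines. Uniform bundles of small rank tend to split, that is, to be direct sums of line bundles. This is known for projective spaces (\cite{Ven}, \cite{Sat}), Grassmannians (\cite{Guy}) and many other Fano manifolds of Picard number one (\cite{MOS1}, \cite{Pan}). Motivated by a problem of Mu\~noz--Occhetta--Sol\'a Conde (\cite{MOS3}), Du--Fang--Gao (\cite{DFG}) proved a theorem of this kind on every rational homogeneous space.

The difficult step is to show that the variety of lines through a point has no nonconstant morphism to a small Grassmannian. For a projective space this is a theorem of Tango (\cite{Tan}), proved with Chern classes. In \cite{DFG} the step is divided into six cases, which use Schubert calculus and presentations of several Chow rings, including those of $E_6/P_6$ and $E_7/P_7$. Later, Fang--Li--Li (\cite{FLL}) treated generalized Grassmannians by means of effective good divisibility. Their bounds rest on the calculation of this invariant by Mu\~noz--Occhetta--Sol\'a Conde (\cite{MOS4}) and Hu--Li--Liu (\cite{HLL}), who analyze the Bruhat order type by type and use a computer for the exceptional types. In this paper the step is done by one short argument, Lemma \ref{key}.

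Let $G$ be a simply connected semisimple group whose Dynkin diagram, possibly disconnected, has set of nodes $D$. Let $X=G/P_I$ be the space obtained by marking the nodes of $I\subseteq D$. For $\delta\in I$, write $N(\delta)$ for the set of neighbors of $\delta$ and consider the projections
\begin{equation}\label{diagram}
X\ \xleftarrow{\ \ p\ \ }\ \mathcal{U}^\delta:=G/P_{I\cup N(\delta)}\ \xrightarrow{\ \ q\ \ }\ \mathcal{M}^\delta:=G/P_{(I\setminus\delta)\cup N(\delta)} .
\end{equation}
The map $q$ is a $\PP^1$-bundle, and $p$ embeds its fibers as lines of $X$, which we call \emph{$\delta$-lines}. The $\mathcal{M}^\delta$ are the \emph{special families of lines} of \cite{DFG}.

We call a connected component $\Gamma$ of $D\setminus I$ a \emph{branch at $\delta$} if it meets $N(\delta)$. Let $h(\Gamma)$ be its Coxeter number, and put
\[
h(X):=\min\{h(\Gamma)\mid \Gamma\text{ is a branch at some }\delta\in I\},
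\]
with $h(X)=\infty$ if there are no branches. The terms ``poly-uniform'' and ``$\delta$-unstable'' are recalled in Section 3, and the numbers $\nu(X)$ and $\varsigma(\GG)$ of \cite{DFG} in the Appendix.

\begin{thm}\label{main}
Let $E$ be a poly-uniform $r$-bundle on $X$ with $r<h(X)$. Then $E$ is $\delta$-unstable for some $\delta\in I$, or $E\cong\mathcal{L}^{\oplus r}$ for a line bundle $\mathcal{L}$. In particular, this holds whenever $r\le\nu(X)-2$.
\end{thm}

The last assertion gives the main theorem of \cite{DFG} (Theorem 1.2 there). Its companion for Picard number one (\cite{DFG} Theorem 1.3) is the second part of the next result.

\begin{thm}\label{grass}
An $r$-bundle $E$ on a generalized Grassmannian $\GG=G/P_k$ splits in each of the following cases:
\begin{enumerate}
\item[(1)] $E$ is uniform with respect to $\mathcal{M}^k$ and $r<h(\GG)$;
\item[(2)] $E$ is uniform and $r\le\varsigma(\GG)$.
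\end{enumerate}
\end{thm}

Our contribution is the proof of Lemma \ref{key}; its statement can also be deduced from the tables of \cite{HLL}. The proof combines Tango's use of the Whitney formula with the vanishing of invariants of low degree at a Coxeter eigenvector, which is a classical device of invariant theory (\cite{Col}, \cite{Kos}). The two remaining steps are known, and we include their proofs. Proposition \ref{sub} is the standard descent argument, as in \cite{Sat}, \cite{MOS1} and \cite{DFG}. For Proposition \ref{trivial} see \cite{AW}, \cite{Pan}, \cite{MOS2} and \cite{DFG}; we prove it by the familiar method of chains of lines (compare \cite{Erm} Section 4). The Grauert--M\"ulich--Barth theorems of \cite{DFG} are independent of the results above and are not discussed here.

\section{Preliminaries}
We work over $\CC$. The Grassmannian of $t$-dimensional subspaces of $\CC^r$ is denoted by $\Gr(t,r)$.

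\subsection{Simple Lie groups and Weyl groups}\label{weyl}
Let $G$ be simple, with Borel subgroup $B$, Cartan subalgebra $\mathfrak{h}$ and Weyl group $W$. A \emph{Coxeter element} is a product of all the simple reflections, each taken once. Its order is the \emph{Coxeter number} $h$. We use two classical facts.
\begin{enumerate}
\item[(a)] (\cite{Bor}) There is a ring isomorphism $H^*(G/B,\CC)\cong\CC[\mathfrak{h}]/J$, where $J$ is the ideal generated by the homogeneous $W$-invariant polynomials of positive degree. Under it, $H^{2d}$ corresponds to the part of degree $d$.
\item[(b)] (\cite{Bou} Chapter V; see also \cite{Hum} Sections 3.16--3.19) The group $W$ acts irreducibly on $\mathfrak{h}$, and $e^{2\pi i/h}$ is an eigenvalue of a Coxeter element.
\end{enumerate}

\subsection{Rational homogeneous spaces}
Now let $G$ be semisimple and $X=G/P_I$ as in the Introduction. The group $\operatorname{Pic}X$ has a basis dual to the classes of the $\delta$-lines, $\delta\in I$. By the Levi decomposition of $P_I$, the fibers of the map $p$ in \eqref{diagram} are
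\begin{equation}\label{fiber}
p^{-1}(x)\cong P_I/P_{I\cup N(\delta)}\cong\prod_{\Gamma\text{ branch at }\delta}G_\Gamma/P_{\Gamma\cap N(\delta)},
\end{equation}
where $G_\Gamma$ is a simple group with diagram $\Gamma$.

For each $j\in D$, the projection $\rho_j:G/B\to G/P_{D\setminus j}$ is a $\PP^1$-bundle. The map $\pi:G/B\to X$ contracts the fibers of $\rho_j$ if $j\notin I$, and sends them isomorphically onto $j$-lines if $j\in I$. Given a reduced expression $s_{j_1}\cdots s_{j_\ell}$ of the longest element of $W$, the \emph{Bott--Samelson variety} is the tower of $\PP^1$-bundles
\begin{equation}\label{BS}
Z=\{(y_0,\dots,y_\ell)\in(G/B)^{\ell+1}\mid y_0=eB,\ \ \rho_{j_i}(y_{i-1})=\rho_{j_i}(y_i)\text{ for }1\le i\le\ell\}.
\end{equation}
Let $\mathrm{pr}_0,\dots,\mathrm{pr}_\ell$ be its projections to $G/B$. By the Bruhat decomposition, $\mathrm{pr}_\ell$ is birational (\cite{Dem}; \cite{BK} Section 2.2).

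\subsection{Vector bundles on $\PP^1$-bundles}\label{basechange}
We need the following case of Grauert's theorem (\cite{Har} III.12.9). Let $f$ be a $\PP^1$-bundle over a smooth variety and $V$ a vector bundle on its total space. Suppose that on every fiber $V$ is the sum of $\OO^{\oplus t}$ and line bundles of negative degree. Then $f_*V$ is a $t$-bundle, and $f^*f_*V\to V$ is the inclusion of a subbundle which restricts to the summand $\OO^{\oplus t}$ on each fiber. In particular, if $V$ is trivial on all fibers, then $V\cong f^*f_*V$.

\section{Uniform vector bundles}
\begin{definition}
An $r$-bundle $E$ on $X$ is \emph{uniform with respect to $\mathcal{M}^\delta$} if it has the same splitting type on all $\delta$-lines, and \emph{poly-uniform} if this holds for each $\delta\in I$. For a nonzero torsion free sheaf $F$, put $\mu^{(\delta)}(F)=(c_1(F)\cdot L)/\operatorname{rk}F$, where $L$ is a $\delta$-line. We say that $E$ is \emph{$\delta$-unstable} if it has a coherent subsheaf $F$ with $0<\operatorname{rk}F<r$ and $\mu^{(\delta)}(F)>\mu^{(\delta)}(E)$.
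\end{definition}

\subsection{Morphisms to Grassmannians}
\begin{lemma}\label{key}
Let $G$ be a simple group with Coxeter number $h$, and let $P$ be a parabolic subgroup. If $r<h$, then every morphism $\varphi:G/P\to\Gr(t,r)$ is constant.
\end{lemma}
\begin{proof}
Composing with $G/B\to G/P$, we may assume $P=B$. Let $S$ and $Q$ be the pullbacks of the universal subbundle and quotient bundle. By \ref{weyl}(a), we can represent $c_i(S)$ and $c_j(Q)$ by homogeneous polynomials $f_i$ and $g_j$ on $\mathfrak{h}$ of degrees $i$ and $j$, where $0\le i\le t$, $0\le j\le r-t$ and $f_0=g_0=1$. The Whitney formula $c(S)c(Q)=1$ says that
\begin{equation}\label{whitney}
\sum_{i+j=d}f_ig_j\in J\qquad(1\le d\le r).
\end{equation}

Suppose that $\varphi$ is not constant. Then $c_1(Q)$ is positive on a curve not contracted by $\varphi$, so $g_1\ne0$. Put $\zeta=e^{2\pi i/h}$. By \ref{weyl}(b), the set
\[
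\{v\in\mathfrak{h}\mid wv=\zeta v\text{ for some }w\in W\}
\]
contains a nonzero vector. It is $W$-stable, so it spans $\mathfrak{h}$. Hence we can choose $v$ and $w$ with $wv=\zeta v$ and $g_1(v)\neq0$.

If $F$ is a homogeneous invariant of degree $d$ with $0<d<h$, then $F(v)=F(wv)=\zeta^dF(v)$, and so $F(v)=0$. Thus every homogeneous element of $J$ of degree less than $h$ vanishes at $v$. Since $r<h$, this applies to all the polynomials \eqref{whitney}, and we get
\[
\bigl(1+f_1(v)z+\dots+f_t(v)z^t\bigr)\bigl(1+g_1(v)z+\dots+g_{r-t}(v)z^{r-t}\bigr)=1\quad\text{in }\CC[z].
\]
Both factors must be constant, which contradicts $g_1(v)\ne0$.
\end{proof}

\subsection{Subbundles and triviality}
Let $E$ be uniform with respect to $\mathcal{M}^\delta$, of splitting type
\[
a_1=\dots=a_t>a_{t+1}\ge\dots\ge a_r\qquad(1\le t\le r).
\]
On a line $L$ where $E$ has this type, $E|_L$ has exactly one subbundle isomorphic to $\OO_L(a_1)^{\oplus t}$, because $\OO_L(a_1)$ has no nonzero map to a line bundle of smaller degree. We denote this subbundle by $E_L^+$. For $x\in X$, define
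\[
\varphi_x:p^{-1}(x)\to\Gr(t,E_x),\qquad (x,L)\mapsto(E_L^+)_x .
\]

\begin{prop}\label{sub}
The maps $\varphi_x$ are morphisms. If they are all constant, and in particular if $r<h(X)$, then $E$ has a subbundle $K$ with $K|_L=E_L^+$ for every $\delta$-line $L$.
\end{prop}
\begin{proof}
Twist $E$ so that $a_1=0$. By Section \ref{basechange}, $q^*q_*p^*E$ is a subbundle of $p^*E$ whose fiber at $(x,L)$ is $(E_L^+)_x$. It defines a morphism $\varphi$ over $X$ from $\mathcal{U}^\delta$ to the Grassmann bundle $\Gr(t,E)$, and $\varphi$ restricts to $\varphi_x$ on $p^{-1}(x)$.

The map $p$ has local sections. So if all the $\varphi_x$ are constant, then $\varphi=\sigma\circ p$ for a section $\sigma$ of $\Gr(t,E)\to X$, and $\sigma$ defines $K$. Finally, if $r<h(X)$, then by Lemma \ref{key} each $\varphi_x$ is constant along every factor of the product \eqref{fiber}, hence constant.
\end{proof}

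\begin{prop}\label{trivial}
Let $E$ be an $r$-bundle on $X$. Suppose that for each $\delta\in I$ there is an integer $b_\delta$ with $E|_L\cong\OO_L(b_\delta)^{\oplus r}$ for all $\delta$-lines $L$. Then $E\cong\mathcal{L}^{\oplus r}$ for a line bundle $\mathcal{L}$.
\end{prop}
\begin{proof}
Twist $E$ so that all $b_\delta$ are zero. Then $V=\pi^*E$ is trivial on the fibers of every $\rho_j$, so it is a pullback under every $\rho_j$ by Section \ref{basechange}. On the variety $Z$ of \eqref{BS} we have $\rho_{j_i}\circ\mathrm{pr}_i=\rho_{j_i}\circ\mathrm{pr}_{i-1}$, and $\mathrm{pr}_0$ is constant. Therefore
\[
\mathrm{pr}_\ell^*V\cong\mathrm{pr}_{\ell-1}^*V\cong\dots\cong\mathrm{pr}_0^*V\cong\OO_Z^{\oplus r}.
\]
The map $f=\pi\circ\mathrm{pr}_\ell$ satisfies $f_*\OO_Z=\OO_X$, since $\mathrm{pr}_\ell$ is a birational morphism of smooth projective varieties and $\pi$ is a fiber bundle with connected projective fibers. By the projection formula, $E\cong f_*f^*E\cong\OO_X^{\oplus r}$.
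\end{proof}

\subsection{Uniform vector bundles on rational homogeneous spaces}
\begin{proof}[Proof of Theorem \ref{main}]
Suppose that for some $\delta\in I$ the integers in the splitting type on $\delta$-lines are not all equal. Proposition \ref{sub} gives a subbundle $K$ of rank $t$, where $0<t<r$, with
\[
\mu^{(\delta)}(K)=a_1>\frac{a_1+\dots+a_r}{r}=\mu^{(\delta)}(E).
\]
So $E$ is $\delta$-unstable. If there is no such $\delta$, then $E\cong\mathcal{L}^{\oplus r}$ by Proposition \ref{trivial}. The last assertion holds because $\nu(X)\le h(X)+1$, as one reads off from the definition of $\nu(X)$ in the Appendix.
\end{proof}

\begin{rem}
One cannot allow $r=h(X)$ in general. For $n\ge2$ and $X=A_n/P_1=\PP^n$, the tangent bundle is uniform and stable of rank $n=h(X)$.
\end{rem}

\subsection{Uniform vector bundles on generalized Grassmannians}
\begin{proof}[Proof of Theorem \ref{grass}]
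By Grothendieck's theorem we may assume $\dim\GG\ge2$. As $\GG$ is Fano of Picard number one, Kodaira vanishing then gives $H^1(\GG,\mathcal{L})=0$ for every line bundle $\mathcal{L}$. Hence an extension of split bundles on $\GG$ splits.

(1) Let $K\subseteq E$ be given by Proposition \ref{sub}. By Proposition \ref{trivial}, $K\cong\OO(a_1)^{\oplus t}$. The quotient $E/K$ is uniform with respect to $\mathcal{M}^k$, of type $(a_{t+1},\dots,a_r)$, so it splits by induction on $r$. Thus $E$ splits.

(2) By the Appendix we have $\varsigma(\GG)<h(\GG)$, so that (1) applies, unless $\GG$ is $G_2/P_1$ or $C_n/P_k$ with $k<n$. For $G_2/P_1$, where $r\le3$, we apply (1) to the isomorphic variety $Q^5=B_3/P_1$, which has $h=4$. For $C_n/P_1$, where $r\le2n-2$, we apply it to $\PP^{2n-1}=A_{2n-1}/P_1$, which has $h=2n-1$.

There remains $\GG=C_n/P_k$ with $1<k<n$ and $r\le\min\{k-1,2n-2k\}$. A point $x$ is a $k$-dimensional isotropic subspace $V_k$ of the symplectic space $\CC^{2n}$. The $k$-lines through $x$ are the pencils $\{V\mid V_{k-1}\subset V\subset V_{k+1}\}$ with
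\[
V_{k-1}\subset V_k\subset V_{k+1}\subset V_k^\perp .
\]
The choices of $V_{k-1}$ and of $V_{k+1}$ form the two factors of \eqref{fiber}. Since $r<k=h(A_{k-1})$, Lemma \ref{key} shows that $\varphi_x$ does not depend on $V_{k-1}$. For fixed $V_{k-1}$, all these lines lie in the linear space
\[
\Lambda=\{V\in\GG\mid V_{k-1}\subset V\subset V_{k-1}^\perp\}\cong\PP^{2n-2k+1}.
\]
The bundle $E|_\Lambda$ is uniform of rank less than $\dim\Lambda$, so it splits by (1). For $x\in L\subset\Lambda$, the space $(E_L^+)_x$ is then the fiber at $x$ of the summand $\OO_\Lambda(a_1)^{\oplus t}$. Thus $\varphi_x$ does not depend on $V_{k+1}$ either.

Propositions \ref{sub} and \ref{trivial} now give a subbundle $K\cong\OO(a_1)^{\oplus t}$ of $E$. By the uniqueness of $E_L^+$, we have $K|_L=E_L^+$ on every line of $\GG$. So $E/K$ is uniform, and we conclude by induction on $r$ as in (1).
\end{proof}

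\begin{rem}
In (2), ``uniform'' refers to all lines of $\GG$. The proof uses more than the special family only for $G_2/P_1$ and $C_n/P_k$ with $k<n$. The distinction is necessary: the null correlation bundle on $C_n/P_1$ is $Sp_{2n}$-homogeneous, hence uniform with respect to $\mathcal{M}^1$, but it has rank $2n-2=\varsigma(C_n/P_1)$ and does not split.
\end{rem}

\begin{rem}
On $F_4/P_4$, $E_7/P_7$ and $E_8/P_8$, part (1) covers the ranks up to $5$, $11$ and $17$, where \cite{DFG} has $5$, $10$ and $13$. The later bounds $6$, $12$ and $19$ of \cite{FLL} for these three spaces are not reproved here.
\end{rem}

\section{Appendix}
We recall the bounds of \cite{DFG} (Table 2, Corollary 3.6 and Section 3.2 there). They are needed only to compare the hypotheses of that paper with ours.

For a connected diagram with one extremal node marked, $\varsigma$ is defined by the table below. We have added the diagram $\Gamma$ of unmarked nodes and its Coxeter number. For $B_2/P_2=C_2/P_1$, which is listed twice, we take the larger value.

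\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
marked diagram & $\Gamma$ & $h(\Gamma)$ & $\varsigma$\\
\hline
$A_n/P_1,\ A_n/P_n,\ B_n/P_n,\ C_n/P_n$ & $A_{n-1}$ & $n$ & $n-1$\\
$D_n/P_{n-1},\ D_n/P_n,\ E_n/P_2$ & $A_{n-1}$ & $n$ & $n-1$\\
$B_n/P_1$ & $B_{n-1}$ & $2n-2$ & $2n-3$\\
$D_n/P_1$ & $D_{n-1}$ & $2n-4$ & $2n-5$\\
$E_6/P_1,\ E_6/P_6$ & $D_5$ & $8$ & $6$\\
$E_7/P_1$ & $D_6$ & $10$ & $7$\\
$E_8/P_1$ & $D_7$ & $12$ & $9$\\
$E_7/P_7$ & $E_6$ & $12$ & $10$\\
$E_8/P_8$ & $E_7$ & $18$ & $13$\\
$F_4/P_1,\ F_4/P_4$ & $C_3,\ B_3$ & $6$ & $5$\\
$G_2/P_2$ & $A_1$ & $2$ & $1$\\
\hline
$C_n/P_1$ & $C_{n-1}$ & $2n-2$ & $2n-2$\\
$G_2/P_1$ & $A_1$ & $2$ & $3$\\
\hline
\end{tabular}
\end{center}

For $X=G/P_I$ and $\delta\in I$, each branch $\Gamma$ at $\delta$ gives a diagram $\Gamma\cup\{\delta\}$ marked at its extremal node $\delta$. The number $\nu(X,\delta)$ is the least value of $\varsigma$ on these diagrams; it is $\varsigma(A_1/P_1)=0$ if there is no branch at $\delta$. Then
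\[
\nu(X)=\min_{\delta\in I}\nu(X,\delta),\qquad \varsigma(\GG)=\nu(\GG,k)\ \text{ for }\GG=G/P_k .
\]

Every row satisfies $\varsigma\le h(\Gamma)+1$, so $\nu(X)\le h(X)+1$. All rows but the last two satisfy $\varsigma<h(\Gamma)$. Among generalized Grassmannians, the last two rows arise only from $C_n/P_k$ with $k<n$ and from $G_2/P_1$, so all the others have $\varsigma(\GG)<h(\GG)$. For $1<k<n$, the two branches of $C_n/P_k$ give $A_k/P_k$ and $C_{n-k+1}/P_1$, and therefore $\varsigma(C_n/P_k)=\min\{k-1,2n-2k\}$.

\end{document}
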